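# The generic multifractal spectrum of a translation-invariant function space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the multifractal spectrum of the generic function, in the sense of both Baire category and prevalence, in every Banach, quasi-Banach or Fréchet function space that is invariant under translations and dilation. The spectrum is the inverse function of the sharp exponent in a trace inequality for Frostman measures. Translation invariance alone determines its whole increasing part. We deduce a modified wavelet leaders formula that is generically valid in all such Banach spaces, and we characterize the spectra that occur. We also compute the spectrum of generic solutions of the wave equation in two and three dimensions. They violate the Frisch–Parisi formalism.

## 1. Introduction

### The problem and previous results

Fix $1\le p\le\infty$, let $f\in L^p_{\rm loc}(\mathbb R^d;\mathbb R^\ell)$, and write $B_R=B(0,R)$; balls are open. The exponent $h_f(x)$ is the supremum of the $u$ such that, for some polynomial $P$,
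$$r^{-d/p}\|f-P\|_{L^p(B(x,r))}=O(r^u)\qquad(r\to0).$$
This is the Hölder exponent if $p=\infty$, and the Calderón–Zygmund $p$-exponent otherwise. The *spectrum* of $f$ is $D_f(h)=\dim\{h_f=h\}$, where $\dim$ is Hausdorff dimension and $\dim\emptyset=-\infty$.

Let $\Pi$ be the space of polynomials of degree less than a large integer $m$, and put
$$\omega_f(x,r)=\omega^m_f(x,r)=\inf_{P\in\Pi}r^{-d/p}\|f-P\|_{L^p(B(x,r))}.$$
The multifractal formalism of Frisch and Parisi [FP] predicts the increasing part of the spectrum by
$$D_f(h)=\inf_{q>0}\big(d+qh-\zeta_f(q)\big),\qquad \zeta_f(q)=\liminf_{r\to0}\frac{\log\int_{B_1}\omega_f(x,r)^q\,dx}{\log r}.\tag{1}$$
The wavelet leaders method is this formula with leaders in place of $\omega_f$. For the level sets in $B_1$, the inequality $\le$ always holds [J2]. The main justification for equality is that it holds for generic functions.

Generic spectra have been computed for particular families of spaces.

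- Jaffard [J1] treated Baire-typical functions in Besov and Sobolev spaces and in intersections of Besov spaces.
- Fraysse and Jaffard [FJ] treated prevalent functions in Besov and Sobolev spaces, and Fraysse [Fr] their $p$-exponents.
- Aubry, Bastin and Dispa [ABD] treated the spaces $S^\nu$, which are designed to allow non-concave spectra.
- Loosveldt and Nicolay [LN], seeking a general framework for the leaders method, treated Besov spaces of generalized smoothness.
- Barral and Seuret [BS] realized every admissible concave spectrum as the Baire-typical spectrum of an inhomogeneous Besov space, solving the Frisch–Parisi conjecture. Rible [Ri] obtained prevalent results in such spaces.
- Bayart and Heurteaux [BH] gave an abstract scheme covering several of the classical affine spectra.

These proofs rest on saturating functions built from an explicit description of the space. We need no such description.

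### Results

Let $0<\tau\le2$. Throughout, $\beta_1,\beta_2,\dots$ are independent and uniform on $[-1,1]$, and "neighbourhood" means open neighbourhood of $0$.

An **invariant space of type $\tau$** is a real topological vector space $X$ with a complete invariant metric, continuously embedded in $L^p_{\rm loc}$, such that:

- **(X1)** The translations $f\mapsto f(\cdot+y)$, $|y|\le1$, are equicontinuous operators on $X$.
- **(X2)** For every neighbourhood $\mathcal U$ and $\varepsilon>0$ there is a neighbourhood $\mathcal V$ such that $\mathbb P(N^{-1/\tau}\sum_{i\le N}\beta_if_i\notin\mathcal U)\le\varepsilon$ for all $N$ and all $f_i\in\mathcal V$.
- **(X3)** $h_{f_*}(x_*)<\infty$ for some $f_*\in X$ and some $x_*$.

Condition (X2) is automatic with $\tau=1$ in Banach and Fréchet spaces, and with $\tau=2$ in Hilbert spaces. It holds in $\tau$-normed spaces, hence for some $\tau$ in every quasi-Banach space. We call $X$ **dilation invariant** if $f\mapsto f(2\,\cdot)$ is a continuous operator on $X$.

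Besov, Triebel–Lizorkin, Morrey, Orlicz–Sobolev, $BV$, mixed smoothness and Fourier–Lebesgue spaces have all these properties when they embed in $L^p_{\rm loc}$.

A Borel set $\mathcal G\subset X$ is *prevalent* [HSY] if some random vector $Z$ with values in a compact set satisfies $\mathbb P(f+Z\in\mathcal G)=1$ for every $f\in X$. We call a property **generic** if it holds on a prevalent dense $G_\delta$ set.

Fix $m\geq1$ with $m>h_{f_*}(x_*)+d+d/\tau$. For $0\le s\le d$, let $\mathcal M_s$ be the set of positive measures on $\overline B_1$ with $\mu(B(x,\varrho))\le\varrho^s$ for all $x,\varrho$. Define $H(s)$ as the supremum of the $h$ for which there are a neighbourhood $\mathcal V$ and a constant $C$ with
$$\|\omega_f(\cdot,r)\|_{L^\tau(\mu)}\le Cr^h\qquad(f\in\mathcal V,\ \mu\in\mathcal M_s,\ 0<r\le1).\tag{2}$$
In a Banach space, with $\tau=1$, this is the trace inequality $\int\omega_f(x,r)\,d\mu(x)\le Cr^h\|f\|_X$.

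**Theorem A.** *Let $X$ be an invariant space of type $\tau$. Then $H$ is finite, nondecreasing and $1/\tau$-Lipschitz. Put*
$$h_-=H(0),\qquad h_+=H(d),\qquad D(h)=\max\{s:H(s)=h\}\quad(h_-\le h\le h_+).$$

1. *Every $f\in X$ satisfies $h_f\ge h_-$ everywhere, and $\dim\{h_f\le h\}\le D(h)$ for $h\in[h_-,h_+]$.*
2. *For generic $f$, we have $\dim(\{h_f=h\}\cap B)=D(h)$ for every $h\in[h_-,h_+]$ and every ball $B$.*
3. *For generic $f$, we have $h_f=h_+$ almost everywhere, and $\dim\{h_f\ge h\}\le d-(h-h_+)$ for every $h>h_+$.*
4. *If $X$ is dilation invariant, then generic $f$ satisfies $h_f\le h_+$ everywhere. Its entire spectrum is therefore $D$.*

In particular, for dilation invariant spaces the Baire-typical and prevalent spectra always exist and coincide.

The generic spectrum can also be read from the function itself, by a formula that does not involve the space. Suppose that Borel functions $e_j\ge0$ associated with $f$ satisfy
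$$e_j(x)\le C\omega_f(x,C2^{-j}),\qquad h_f(x)\ge\min\Big\{m,\ \liminf_j\frac{\log e_j(x)}{\log2^{-j}}\Big\}.\tag{3}$$
One may take $e_j=\omega_f(\cdot,2^{-j})$. One may also take wavelet leaders or $p$-leaders, for sufficiently smooth compactly supported wavelets and $f$ locally in some $B^\eta_{p,\infty}$ with $\eta>0$. In that case (3) is the usual leader characterization [J2, LN].

**Corollary B.** *In every invariant Banach or Fréchet space, generic $f$ satisfies*
$$\liminf_{j\to\infty}\frac{\log\sup_{\mu\in\mathcal M_s}\int e_j\,d\mu}{\log2^{-j}}=H(s)\qquad(0\le s\le d).$$
*Inverting the left side thus gives $D_f$ on $[h_-,h_+]$.*

Next we solve the inverse problem.

**Theorem C.** *Let $0<\tau\le1$ and $0<h_-\le h_+<\infty$. A function $D:[h_-,h_+]\to[0,d]$, extended by $-\infty$, is the generic spectrum of a dilation invariant space of type $\tau$ if and only if*
$$D\text{ is right-continuous},\qquad D(h_+)=d,\qquad D(h)-\tau h\text{ is nondecreasing}.$$
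*The space can be taken $\tau$-normed, so Banach if $\tau=1$. If $D$ is concave, it can be chosen so that (1) holds generically on $[h_-,h_+]$.*

Even without dilation invariance, Theorem A gives $D_f(h)\le d-\min(\tau,1)|h-h_+|$ generically. So a spectrum with a horizontal tangent at its maximum, such as the bell shapes estimated in turbulence, is never typical or prevalent in an invariant space. For such spectra, the inhomogeneity of the spaces in [BS] is unavoidable.

Finally, let $n\ge2$, $d=n+1$ and $p=\infty$. Let $X^\sigma$ be the Hilbert space of real solutions of $\partial_t^2u=\Delta u$ on $\mathbb R^{n+1}$ with data in $H^\sigma\times H^{\sigma-1}$. For $0<s\le d$, let $\kappa_n(s)$ be the infimum of the $\kappa$ for which the fractal Strichartz estimate $\|u\|_{L^2(\mu)}\le C\|u\|_{X^\kappa}$ holds uniformly in $\mu\in\mathcal M_s$.

**Theorem D.** *If $\sigma>(n+1)/2$, then $X^\sigma$ has $H(s)=\sigma-\kappa_n(s)$. Its generic Hölder spectrum is supported on $[\sigma-n/2,\sigma]$ and is not concave, so no Legendre formula gives it. With $\eta=h-\sigma+n/2$, it equals*
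$$n=2:\ \begin{cases}2\eta,&0\le\eta<\frac14,\\4\eta,&\frac14\le\eta\le\frac12,\\2\eta+1,&\frac12\le\eta\le1,\end{cases}\qquad\qquad n=3:\ \begin{cases}2\eta,&0\le\eta\le\frac12,\\4\eta-1,&\frac12\le\eta\le1,\\2\eta+1,&1\le\eta\le\frac32.\end{cases}$$

**Scope and sources.** We use power gauges $r^u$, not the more general gauges of [LN]. Spaces failing (X2) for every $\tau$ are not covered.

The use of random translates goes back to Stein's maximal principle [S]. The energy argument in Section 3 is inspired by the theory of large intersections [Fa, PR]. Excluding all smoother points by a many-parameter perturbation is an idea from [Hu, FJ]. Lemma 6 is what makes it possible without a basis. Frostman's lemma and the facts about energies that we use are in [M].

## 2. The function $H$ and the upper bound

For fixed $x,r$, the map $f\mapsto\omega_f(x,r)$ is a continuous seminorm on $X$, locally uniformly in $x$. The map $x\mapsto\omega_f(x,r)$ is lower semicontinuous, as one sees by extracting a convergent subsequence of minimizing polynomials. Also,
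$$\omega_f(x,r)\le(r'/r)^{d/p}\omega_f(x',r')\quad\text{if }B(x,r)\subset B(x',r').\tag{4}$$
Put $\tilde h_f(x)=\liminf_{r\to0}\log\omega_f(x,r)/\log r$. By (4) this can be computed along $r=2^{-j}$, so it is a Borel function.

**Lemma 1.** $\min(h_f,m)=\min(\tilde h_f,m)$.

*Proof.* If $u<\min(h_f(x),m)$, discard the terms of degree at least $m$ in the expansion of the approximating polynomial at $x$. This gives $\omega_f(x,r)=O(r^u)$.

Conversely, suppose $\omega_f(x,r)=O(r^u)$ with $u<m$ not an integer. Let $\sum a_{j,\alpha}(\cdot-x)^\alpha$ be a minimizer on $B(x,2^{-j})$. Equivalence of norms on $\Pi$ gives $|a_{j+1,\alpha}-a_{j,\alpha}|\le C2^{-j(u-|\alpha|)}$. Put $a_\alpha=\lim_ja_{j,\alpha}$ if $|\alpha|<u$, and $a_\alpha=0$ otherwise. In both cases $|a_{j,\alpha}-a_\alpha|\le C2^{-j(u-|\alpha|)}$. The polynomial $\sum a_\alpha(\cdot-x)^\alpha$ then shows that $h_f(x)\ge u$. ∎

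On some neighbourhood $\mathcal V_0$ we have $\omega_f(x,r)\le r^{-d/p}$ for $|x|\le1$ and $r\le1$. Measures in $\mathcal M_s$ have mass at most $1$. Hence $H\ge-d/p$, and only small $r$ matter in (2).

**Lemma 2.** *For every $f\in X$ and $s\in[0,d]$, we have $\mathcal H^s\{\tilde h_f<H(s)\}=0$. For $s\le s'$,*
$$H(s)\le H(s')\le H(s)+(s'-s)/\tau.$$
*Moreover, $h_++d<m$.*

*Proof.* Let $h<H(s)$ and $\mu\in\mathcal M_s$. Applying (2), with a slightly larger exponent, to a multiple of $f$ gives
$$\sum_j2^{jh\tau}\int\omega_f(x,2^{-j})^\tau\,d\mu(x)<\infty.$$
So $\tilde h_f\ge h$ holds $\mu$-almost everywhere. By Frostman's lemma, every Borel subset of $\overline B_1$ of positive $\mathcal H^s$ measure carries a nonzero $\mu\in\mathcal M_s$. Translating $f$ gives the first claim.

Monotonicity follows from $\mathcal M_{s'}\subset\mathcal M_s$.

For $\mu\in\mathcal M_s$, let $\mu_r=\mu*(|B_r|^{-1}1_{B_r})$. Then
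$$\mu_r(B(x,\varrho))\le\min(\varrho^s,r^{s-d}\varrho^d)\le r^{s-s'}\varrho^{s'}.$$
So $r^{s'-s}\mu_r$ is a sum of boundedly many translates, by bounded vectors, of members of $\mathcal M_{s'}$. By (4),
$$\int\omega_f(x,r)^\tau d\mu\le C\int\omega_f(x,2r)^\tau d\mu_r.$$
By (X1), inequality (2) for $(s',h)$ therefore implies (2) for $(s,h-(s'-s)/\tau)$.

Finally, the first claim with $s=0$ and Lemma 1 give $H(0)\le h_{f_*}(x_*)$. The choice of $m$ gives $h_++d<m$. ∎

Thus $h_f$ and $\tilde h_f$ have the same level sets at all the levels that concern us.

**Proof of Theorem A(1).** Lemma 2 with $s=0$ gives $h_f\ge h_-$. If $D(h)<s\le d$, then $H(s)>h$, so $\mathcal H^s\{h_f\le h\}=0$. ∎

**Lemma 3.** *Let $a>H(s)$. For every neighbourhood $\mathcal V$ and every $r_0\in(0,1)$ there are $g\in\mathcal V$, $r<r_0$, $\mu\in\mathcal M_s$ and $A>0$ such that*
$$A^\tau\mu\{\omega_g(\cdot,r)>A\}>r^{a\tau}.$$

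*Proof.* Suppose not. For $g\in\mathcal V\cap\mathcal V_0$, $r<r_0$ and $\mu\in\mathcal M_s$, we then have
$$\int\omega_g^\tau\,d\mu\le r^{a\tau}+\int_{r^a}^{r^{-d/p}}\tau r^{a\tau}\frac{dA}{A}\le Cr^{a\tau}(1+\log(1/r)).$$
This gives $H(s)\ge a$, a contradiction. ∎

## 3. Generic functions attain the bound

Call an open set $\mathcal O\subset X$ **ample** if, for every neighbourhood $\mathcal U$ and $\varepsilon>0$, there is a bounded random vector $G$ in a finite-dimensional subspace such that
$$\mathbb P(G\notin\mathcal U)\le\varepsilon,\qquad\mathbb P(f+G\notin\mathcal O)\le\varepsilon\quad\text{for all }f\in X.$$

**Lemma 4.** *A countable intersection of ample sets is a prevalent dense $G_\delta$.*

*Proof.* List the sets as $(\mathcal O_n)$, each appearing infinitely often. Choose independent $G_n$ that are surely within distance $2^{-n}$ of $0$ and satisfy $\mathbb P(f+G_n\notin\mathcal O_n)\le2^{-n}$ for all $f$. To obtain them, replace $G$ by $0$ on the event $G\notin\mathcal U$.

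The sum $Z_k=\sum_{n\ge k}G_n$ takes values in a compact set within distance $2^{1-k}$ of $0$. Conditioning on the other terms gives $\mathbb P(f+Z_k\notin\mathcal O_n)\le2^{-n}$ for $n\ge k$. So $f+Z_k$ lies almost surely in every $\mathcal O_n$. This proves both prevalence and density. ∎

For real $t<d$ we use the Hilbert norm
$$\|\nu\|_t^2=\int|\hat\nu(\xi)|^2(1+|\xi|)^{t-d}\,d\xi.$$
Two standard facts hold for probability measures $\nu$.

- **(E1)** If $\nu(B(x,\varrho))\le\Theta\varrho^s$ for all $x,\varrho$, then $\int_{|\xi|\le R}|\hat\nu|^2\le C\Theta R^{d-s}$. Hence $\|\nu\|_t^2\le C_{s,t}\Theta$ for $t<s$.
- **(E2)** If $t>0$ and $\|\nu\|_t<\infty$, then $\nu$ has finite $t$-energy. Hence it vanishes on Borel sets of dimension less than $t$.

Let $\mathcal D(B)$ be the set of smooth probability densities with compact support in a ball $B$. Define the open sets
$$U_{h,n}(f)=\{x:\omega_f(x,r)>r^h\text{ for some }r<1/n\}.$$

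**Proposition 5.** *Let $s\in[0,d]$, $t<s$, $h>H(s)$, $\phi\in\mathcal D(B)$ and $n\ge1$. Let $\mathcal O$ be the set of $f$ for which some $\nu\in\mathcal D(B)$ satisfies*
$$\|\nu-\phi\|_t<1/n,\qquad\nu(U_{h,n}(f))>1-1/n.\tag{5}$$
*Then $\mathcal O$ is ample.*

*Proof.* If $f_k\to f$, then $1_{U_{h,n}(f)}\le\liminf 1_{U_{h,n}(f_k)}$. So $\mathcal O$ is open by Fatou's lemma. By mollification, it suffices to verify (5) for a probability measure with compact support in $B$.

Choose $\eta>0$ so that $\operatorname{supp}\phi+\overline B_\eta\subset B$ and $\|\phi(\cdot-y)-\phi\|_t<1/(2n)$ for $|y|\le\eta$. Fix $a\in(H(s),h)$. Take $g,r,\mu,A$ from Lemma 3, with $g$ close to $0$ and $r<1/n$ small. The constants below do not depend on these four objects.

*Step 1: localize.* Let $E=\{\omega_g(\cdot,r)>A\}$. For some $x_0\in\overline B_1$, the number $\theta=\mu(E\cap B(x_0,\eta))$ satisfies
$$A^\tau\theta\ge cr^{a\tau}.$$
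Restrict $\mu/\theta$ to $E\cap B(x_0,\eta)$ and translate by $-x_0$. This gives a probability measure $\nu_0$ on $B_\eta$. By (E1), $\|\nu_0\|_t^2\le C/\theta$. Also $\|\nu_0*\phi-\phi\|_t\le1/(2n)$.

*Step 2: spread.* Let $y_1,\dots,y_N$ be independent with law $\phi$, and put $\nu=N^{-1}\sum_i\nu_0*\delta_{y_i}$. By independence,
$$\mathbb E\|\nu-\nu_0*\phi\|_t^2\le\|\nu_0\|_t^2/N\le C/(N\theta).$$
We can therefore fix $N\le C'/\theta$ and points $y_i\in\operatorname{supp}\phi$ such that $\|\nu-\phi\|_t<1/n$.

*Step 3: avoid cancellation.* Put
$$g_i=g(\cdot+x_0-y_i),\qquad G=N^{-1/\tau}\sum_i\beta_ig_i.$$
By (X1) and (X2), $\mathbb P(G\notin\mathcal U)\le\varepsilon$ if $g$ was taken in a small enough neighbourhood.

Fix $f\in X$. For $\nu$-almost every $x$, some $i$ has $\omega_{g_i}(x,r)>A$. Condition on the other coefficients. Since $\omega$ is a seminorm, the inequality $\omega_{f+G}(x,r)\le r^h$ confines $\beta_i$ to an interval of length at most
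$$2r^hN^{1/\tau}/A\le Cr^{h-a}.$$
By Fubini's theorem and Markov's inequality, the second condition in (5) fails for $f+G$ with probability at most $Cnr^{h-a}$. This is less than $\varepsilon$ when $r$ is small. ∎

**Proof of Theorem A(2).** For each ball $B$ with rational centre and radius, choose a countable $L^2$-dense subset $\Phi_B$ of $\mathcal D(B)$. The set $\mathcal O$ of Proposition 5 does not depend on $s$. Intersect these sets over all such $B$, all $\phi\in\Phi_B$, all $n$, and all rational pairs $(t,h)$ satisfying $t<s$ and $h>H(s)$ for some $s$. By Lemma 4, it suffices to treat $f$ in this intersection.

Fix any $h\in[h_-,h_+]$ and a rational ball $B$, and put $s=D(h)$. Let $\mathcal P$ be the closure of $\mathcal D(B)$ in the Fréchet space of distributions defined by the norms $\|\cdot\|_t$, $t<s$. It is a complete metric space of probability measures on $\overline B$, in which $\Phi_B$ is dense. Convergence in $\mathcal P$ implies weak convergence.

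For rational $h'>h$ and $n\ge1$, the set
$$\{\nu\in\mathcal P:\nu(U_{h',n}(f))>1-1/n\}$$
is therefore open. It is also dense: apply (5) with $t$ close to $s$ and a large $n'\ge n$, and use $U_{h',n'}\subset U_{h',n}$.

By Baire's theorem, some $\nu\in\mathcal P$ belongs to all these sets. As $U_{h',n}(f)$ decreases with $n$, we get $\nu(U_{h',n}(f))=1$ for all $h'$ and $n$. Hence $h_f\le h$ holds $\nu$-almost everywhere.

For $h''<h$, part (1) shows that $\{h_f\le h''\}$ is empty or has dimension at most $D(h'')<s$. It is $\nu$-null by (E2). So $\nu$ is carried by $\{h_f=h\}\cap\overline B$. This set is thus nonempty, and has dimension at least $s$ by (E2). Every ball contains the closure of a rational ball, and part (1) gives the reverse inequality. ∎

Parts (1) and (2) show that
$$H(s)=\min\{h:\dim\{h_f\le h\}\ge s\text{ for some }f\in X\}.$$
In particular, **$H$ does not depend on the admissible choice of $m$ and $\tau$.** Note also that their proofs used (X3) only to ensure $h_+<m$.

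## 4. Exponents above $h_+$

To exclude every point with a larger exponent, we need many perturbations that are quantitatively independent on the same small ball. The next lemma obtains them from translates and dilates of one function.

We use the Whitney–Brudnyi inequality [Br]. For $1\le p\le\infty$ and $m'\ge1$,
$$\omega^{m'}_F(0,1)\le C\sup_{|v|\le2}\|\Delta_v^{m'}F\|_{L^p(B_1)},\qquad\Delta_vF=F(\cdot+v)-F.\tag{6}$$

**Lemma 6.** *For every $M\ge1$ there are $m'\ge m$, $R,R'\ge1$ and $c>0$ with the following property. For every $F\in L^p_{\rm loc}$ and every subspace $V\subset L^p(B_R)$ of dimension at most $M$,*
$$\Big|\Big\{y\in B_{R'}:\max_{0\le k\le M}\operatorname{dist}_{L^p(B_R)}\big(F(y+2^k\,\cdot),V\big)\ge c\,\omega_F^{m'}(0,1)\Big\}\Big|\ge c.$$

*Proof.* By projecting onto the component with the largest oscillation, we may assume that $F$ is scalar. Fix Borel representatives of $F$ and of a basis of $V$.

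*An algebraic identity.* The Vandermonde determinant
$$\det(z^{i2^k})_{0\le i,k\le M}=\prod_{k<l}(z^{2^l}-z^{2^k})$$
vanishes only at $0$ and at roots of unity. It therefore divides a power of $z$ times $(z^L-1)^{m'}$, for some $L\ge1$ and $m'\ge m$. By Cramer's rule there are Laurent polynomials $Q_{ik}$, with exponents in some range $[-J,J]$, such that
$$b_i(z^L-1)^{m'}=\sum_{k=0}^MQ_{ik}(z)\sum_{i'=0}^Mb_{i'}z^{i'2^k}\qquad\text{for all }b\in\mathbb R^{M+1}.$$
Substitute translation by $v$ for $z$. Whenever $\max|b_i|=1$, we obtain
$$|\Delta_{Lv}^{m'}F(x)|\le C\sum_{k=0}^M\sum_{|j|\le J}\Big|\sum_{i=0}^Mb_iF(x+jv+i2^kv)\Big|.\tag{7}$$

*Applying it.* Put $R=2M+1$, $R'=1+2J+2^M$ and $c_0=|B_1|/(2(M+1)(2J+1))$. For $\eta>0$, let $\Gamma$ be the set of $y\in B_{R'}$ at which all $M+1$ distances in the statement are less than $\eta$. It suffices to prove
$$|B_{R'}\setminus\Gamma|\le c_0\quad\Longrightarrow\quad\omega_F^{m'}(0,1)\le C\eta.\tag{8}$$

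For $y\in\Gamma$ write
$$F(y+2^kw)=\varphi_{k,y}(w)+\Psi_k(y,w),\qquad\varphi_{k,y}\in V,\quad\|\Psi_k(y,\cdot)\|_{L^p(B_R)}<\eta.$$
The choice is measurable if we take the first suitable member of a countable dense subset of $V$.

Fix $|v|\le2$. For $x,w\in B_1$ put $y_{jk}=x+jv-2^kw$. Call $(x,w)$ *good* if every $y_{jk}$ lies in $\Gamma$. Under the hypothesis of (8), for each $x$ the pair $(x,w)$ is good for at least half of the $w\in B_1$.

Since $\dim V\le M$, for each $w$ there is $b$ with $\max|b_i|=1$ and $\sum_ib_i\varphi(w+iv)=0$ for all $\varphi\in V$. Also $x+jv+i2^kv=y_{jk}+2^k(w+iv)$. For good pairs, (7) therefore gives
$$|\Delta_{Lv}^{m'}F(x)|\le C\sum_{i,j,k}|\Psi_k(y_{jk},w+iv)|.$$
Each map $(x,w)\mapsto(y_{jk},w+iv)$ preserves Lebesgue measure. Taking $L^p$ norms over the good pairs yields $\|\Delta_{Lv}^{m'}F\|_{L^p(B_1)}\le C\eta$. Now (6) gives (8). ∎

**Proposition 7.** *Let $K=1$, or let $K$ be any positive integer if $X$ is dilation invariant. Let $h_+<a<h$, $\gamma>d-K(h-a)$ and $n\ge1$. For a ball $B$, put $\Lambda_r=B\cap(r/d)\mathbb Z^d$. Then the set of $f$ such that*
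$$\#\{x\in\Lambda_r:\omega_f(x,r)\le r^h\}<r^{-\gamma}\quad\text{for some }r<1/n\tag{9}$$
*is ample.*

*Proof.* The set is open, because the finitely many strict inequalities $\omega_f(x,r)>r^h$ persist under small perturbations.

If $K>1$, take $M=K+\dim\Pi$ and the constants of Lemma 6. If $K=1$, take $M=0$, $m'=m$ and $R=1$.

Fix $a'\in(h_+,a)$. Apply Lemma 3 with $s=d$ and order $m'$, which is allowed since $H$ does not depend on the order. Measures in $\mathcal M_d$ have uniformly bounded density. We thus obtain $g$ close to $0$, a small $\varrho$, and $A>0$ such that
$$E=\{x\in\overline B_1:\omega_g^{m'}(x,\varrho)>A\},\qquad\theta=|E|,\qquad A^\tau\theta\ge c\varrho^{a'\tau}.$$
Put $r=R\varrho$. For a function $u$, define $u^x\in L^p(B_R)$ by $u^x(w)=u(x+\varrho w)$. Then
$$\omega_u(x,r)=R^{-d/p}\operatorname{dist}(u^x,\Pi).$$

*Step 1: one random copy.* Let $u=g(2^k\cdot+Y)$. Here $k$ is uniform in $\{0,\dots,M\}$, and $Y$ is independent and uniform in a fixed ball containing all the sets $B_2-2^kB$. We claim that
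$$\mathbb P\big(\operatorname{dist}(u^x,V)\ge cA\big)\ge c\theta\tag{10}$$
for every $x\in B$ and every $V$ spanned by $\Pi$ and at most $K-1$ other functions.

For $K=1$ this follows from the definition of $E$. For $K>1$, let
$$S=\{y\in B_2:\max_k\operatorname{dist}(g(y+2^k\varrho\,\cdot),V)\ge cA\}.$$
For each $x_0\in E$, Lemma 6 applied to $g(x_0+\varrho\,\cdot)$ gives $|S\cap B(x_0,R'\varrho)|\ge c\varrho^d$. Integrating over $x_0\in E$ gives $|S|\ge c'\theta$. Since $u^x=g(2^kx+Y+2^k\varrho\,\cdot)$, (10) follows.

*Step 2: $K$ independent directions at every grid point.* Take $K$ batches, each of $\lceil C\theta^{-1}\log(1/r)\rceil$ independent copies of $u$. Call all the copies $u_1,\dots,u_N$.

For a fixed $x$, apply (10) to the batches in turn, conditioning on the earlier ones. If $C$ is large, then with probability at least $1-Kr^{d+1}$ there are indices $i_1,\dots,i_K$ such that
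$$\operatorname{dist}\big(u_{i_l}^x,\ \Pi+\operatorname{span}(u_{i_1}^x,\dots,u_{i_{l-1}}^x)\big)\ge cA\qquad(1\le l\le K).\tag{11}$$
Since $\#\Lambda_r\le Cr^{-d}$, we can fix $u_1,\dots,u_N$ so that every $x\in\Lambda_r$ has such indices.

*Step 3: random coefficients.* Let $G=N^{-1/\tau}\sum\beta_iu_i$. The maps $g\mapsto u_i$ belong to a fixed equicontinuous family. So (X2) gives $\mathbb P(G\notin\mathcal U)\le\varepsilon$ when $g$ is close enough to $0$.

Fix $f\in X$ and $x\in\Lambda_r$, and condition on all coefficients except $\beta_{i_1},\dots,\beta_{i_K}$. By (11), the event $\omega_{f+G}(x,r)\le r^h$ confines $\beta_{i_K}$ to an interval that does not depend on the other $K-1$ coefficients. For small $r$, its length is at most
$$Cr^hN^{1/\tau}/A\le Cr^{h-a'}(\log(1/r))^{1/\tau}\le r^{h-a}.$$
Given $\beta_{i_K}$, the event confines $\beta_{i_{K-1}}$ in the same way, and so on. Its probability is thus at most $r^{K(h-a)}$.

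By Markov's inequality, (9) fails for $f+G$ with probability at most $Cr^{\gamma-d+K(h-a)}$. This tends to $0$ with $r$. ∎

**Proof of Theorem A(3) and (4).** By Lemma 4, generic $f$ satisfies (9) for all permitted rational parameters and rational balls.

The set $\{\tilde h_f>h\}\cap B$ is contained in the union over $l\ge1$ of the sets
$$S_l=\{x:B(x,1/l)\subset B,\ \ 2^{d/p}\omega_f(x,2r)\le r^h\text{ for all }r<1/l\}.$$
If $x\in S_l$ and $r<1/l$, then by (4) the grid point nearest to $x$ is counted in (9). So, for a sequence of radii $r\to0$, the set $S_l$ is covered by fewer than $r^{-\gamma}$ balls of radius $r$. Hence $\dim\{\tilde h_f>h\}\le\gamma$, and this set is empty if $\gamma<0$.

Passing to the limit in the parameters and using Lemma 1, we obtain
$$\dim\{h_f\ge h\}\le d-K(h-h_+)\qquad(h_+<h<m).$$
As $m>h_++d$, these sets are already empty for $h$ near $m$, so the bound holds for all $h>h_+$.

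Taking $K=1$ gives the estimate in (3), and shows that $h_f\le h_+$ almost everywhere. Lemma 2 with $s=d$ gives $h_f\ge h_+$ almost everywhere. Letting $K\to\infty$ gives (4). ∎

**Proof of Corollary B.** Denote the left side by $H_f(s)$. The first inequality in (3) gives $H_f\ge H$. The second, with the argument of Lemma 2, gives
$$\mathcal H^s\big(B_1\cap\{h_f<\min(m,H_f(s))\}\big)=0.$$
For generic $f$ and $s<s'\le d$, the set $B_1\cap\{h_f=H(s')\}$ has dimension at least $s'$. Since $H(s')<m$, this forces $H_f(s)\le H(s')$. Let $s'\downarrow s$. For $s=d$, use that $h_f=h_+$ almost everywhere. ∎

## 5. Proof of Theorem C

The relations
$$D(h)=\max\{s:H(s)\le h\},\qquad H(s)=\min\{h:D(h)\ge s\}$$
give a bijection between the functions $D$ satisfying the three conditions and the nondecreasing $1/\tau$-Lipschitz functions $H:[0,d]\to(0,\infty)$. Necessity thus follows from Theorem A.

**The space.** Given such an $H$, fix $m>H(d)$, and let $\Omega_f$ be the oscillation $\omega_f^m$ computed with $p=\infty$. For $\tau\le q<\infty$ put
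$$H_q(s)=\min_{s_0\in[0,d]}\big(H(s_0)+(s-s_0)_+/q\big).$$
Then $H_q\le H$ and $H_\tau=H$. Let $X$ consist of the bounded continuous functions for which
$$\|f\|=\max\Big\{\|f\|_\infty,\ \sup r^{-H_q(s)}\|\Omega_f(\cdot+y,r)\|_{L^q(\mu)}\Big\}<\infty.$$
The supremum is over $q\ge\tau$, $s\in[0,d]$, $\mu\in\mathcal M_s$, $y\in\mathbb R^d$ and $r\le1$.

This is a translation-invariant $\tau$-norm. It is complete because it is lower semicontinuous under uniform convergence. The space is dilation invariant: we have $\Omega_{f(2\cdot)}(x,r)=\Omega_f(2x,2r)$, and the image of $\mu\in\mathcal M_s$ under doubling is a sum of boundedly many translates of members of $\mathcal M_s$.

Let $H_X$ be the function defined by (2) for this space, using any $p$ and any order at least $m$. Since $\omega_f\le C\Omega_f$, we have $H_X\ge H$.

**Test functions.** Fix $s_0$. Choose a compact set $S\subset B_{1/2}$ that carries a nonzero $\mu_0\in\mathcal M_{s_0}$ and is covered by $C\varrho^{-s_0}$ balls of radius $\varrho$ for each $\varrho\le1$. A point, a product of Cantor sets, or a cube will do.

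Let $\{x_i\}$ be a maximal $2\delta$-separated subset of $S$, let $0\ne\psi\in C_c^\infty(B_1)$, and put
$$f_\delta=\delta^{H(s_0)}\sum_i\psi\big((\cdot-x_i)/\delta\big).$$
With $\varrho=\max(r,\delta)$ we have $\Omega_{f_\delta}(x,r)\le C\varrho^{H(s_0)}(r/\varrho)^m$. This oscillation vanishes outside the $2\varrho$-neighbourhood of $S$. For $\mu\in\mathcal M_s$, any translate of that neighbourhood has measure at most $C\varrho^{(s-s_0)_+}$. Therefore
$$\|\Omega_{f_\delta}(\cdot+y,r)\|_{L^q(\mu)}\le C\varrho^{H_q(s)}(r/\varrho)^m\le Cr^{H_q(s)},$$
and $\|f_\delta\|\le C$ uniformly in $\delta$.

For $x\in S$, the ball $B(x,3\delta)$ contains a whole bump, so $\omega_{f_\delta}(x,3\delta)\ge c\delta^{H(s_0)}$. Testing (2) with $\mu_0$ gives $H_X(s_0)\le H(s_0)$.

Thus $H_X=H<m$. Section 3 now produces functions with finite exponents, so (X3) holds. By Theorem A, the generic spectrum is $D$.

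**The formalism.** Taking for $\mu$ a multiple of Lebesgue measure shows that every $f\in X$ satisfies
$$\zeta_f(q)\ge qH_q(d)=\inf_h\big(d+qh-D(h)\big)\qquad(q\ge\tau).$$
If $D$ is concave, its slopes are at least $\tau$. By Legendre duality, the right side of (1) is then at most $D(h)$ on $[h_-,h_+]$. For generic $f$ it is at least $D(h)$, by Theorem A(2) and the general inequality in (1). ∎

*Remark.* The same test functions recover the classical case. For the Besov space $B^\sigma_{q,q'}$ with $q,q'\ge1$ and $\sigma>(d/q-d/p)_+$, the standard bound $\|\omega_f(\cdot,r)\|_{L^q}\le Cr^\sigma\|f\|$ and Hölder's inequality give $H(s)\ge\sigma-(d-s)/q$. The bump sums give equality. Theorem A then yields the affine spectrum of [J1, FJ, Fr].

## 6. Proof of Theorem D

The space $X=X^\sigma$ is a dilation invariant space of type $2$; (X1) is the energy estimate. Take $m>\sigma$.

We use the following known values of $\kappa_n$. They are due to Mattila, Wolff, Erdoğan [E], Cho–Ham–Lee [CHL] and Rogers [Ro], and are collected in [Ha, §1].

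- For all $n\ge2$, we have $0\le\kappa_n(s)\le(d-s)/2$, and $\kappa_n(s)=(n-s)/2$ for $s\le(n-1)/2$.
- $\kappa_2(s)$ equals $3/4$ on $[\frac12,1]$, $1-s/4$ on $[1,2]$, and $(3-s)/2$ on $[2,3]$.
- $\kappa_3(s)$ equals $(5-s)/4$ on $[1,3]$, and $(4-s)/2$ on $[3,4]$.

Write $u=\sum_{j\ge0}u_j$ for a Littlewood–Paley decomposition in the space variables. The derivatives of $u_0$ are locally bounded in terms of any norm $\|u\|_{X^\kappa}$, so this term satisfies all the estimates needed below. For $j\ge1$, let $v$ denote any solution with spatial frequencies in $2^{j-1}\le|\xi|\le2^{j+1}$. All space-time translates of $v$ have uniformly comparable norms.

**The inequality $H(s)\ge\sigma-\kappa_n(s)$.** Since $\sigma>d/2$, the interval $(s/2,\sigma-\kappa_n(s))$ is nonempty. Take any $h$ in it. By the definition of $\kappa_n$,
$$\|v\|_{L^2(\mu')}\le C\Theta^{1/2}2^{-jh}\|v\|_X\tag{12}$$
whenever $\mu'$ has support of bounded diameter and $\mu'(B(z,\varrho))\le\Theta\varrho^s$ for all $z,\varrho$.

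For $r\le1$ put $v^*(z)=\sup_{B(z,r)}|v|$. We claim that for $\mu\in\mathcal M_s$,
$$\|v^*\|_{L^2(\mu)}\le C(1+2^jr)^{s/2}2^{-jh}\|v\|_X.\tag{13}$$

Choose a Borel map $\pi$ with $|\pi(z)-z|<r$ and $|v(\pi(z))|\ge v^*(z)/2$. Let $\chi_j$ be the normalized indicator of the centred cube of side $2^{-j}$, and put $\mu'=(\pi_*\mu)*\chi_j$. A ball of radius $\varrho\ge2^{-j}$ has $\mu'$-measure at most $C(\varrho+r)^s$. The density of $\mu'$ is at most $C2^{jd}(2^{-j}+r)^s$. Hence (12) applies to $\mu'$ and its translates with $\Theta=C(1+2^jr)^s$.

The space-time frequencies of $v$ are $O(2^j)$, so $v=v*2^{jd}\psi(2^j\cdot)$ for a fixed Schwartz function $\psi$. By Cauchy–Schwarz,
$$|v|^2\le\sum_{k\in\mathbb Z^d}a_k\,(|v|^2*\chi_j)(\cdot-2^{-j}k),\qquad a_k\ge0,\quad\sum a_k\le C.$$
Integrating against $\pi_*\mu$ and using (12) proves (13).

When $2^jr>1$, apply (13) to $u_j$. When $2^jr\le1$, use Taylor's formula and apply (13) to the derivatives of $u_j$ of order $m$. Since $s/2<h<m$, we obtain
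$$\|\omega_u(\cdot,r)\|_{L^2(\mu)}\le C\|u\|_X\Big(\sum_{2^jr\le1}(2^jr)^m2^{-jh}+\sum_{2^jr>1}(2^jr)^{s/2}2^{-jh}\Big)\le Cr^h\|u\|_X.$$
Thus $H(s)\ge h$.

**The inequality $H(s)\le\sigma-\kappa_n(s)$.** Let $h<H(s)$ and $\delta=2^{-j}/(m+1)$. Split the frequency annulus according to which $|\xi_i|$ is largest. On the $i$-th piece, $|e^{\mathrm i\delta\xi_i}-1|$ is bounded below uniformly in $j$. Dividing by the $m$-th power of this symbol gives solutions $v_i$ with
$$v=\sum_{i=1}^n\Delta_{\delta\mathbf e_i}^mv_i,\qquad\|v_i\|_X\le C\|v\|_X,$$
where the $\mathbf e_i$ are the spatial coordinate vectors. Hence $|v(z)|\le2^m\sum_i\omega_{v_i}(z,2^{-j})$, and (2) gives $\|v\|_{L^2(\mu)}\le C2^{-jh}\|v\|_X$. Summing over $j$ proves the fractal Strichartz estimate for every $\kappa>\sigma-h$. So $\kappa_n(s)\le\sigma-h$.

**Conclusion.** We have $H=\sigma-\kappa_n$ on $(0,d]$. Hence $h_+=\sigma$ and, by continuity, $h_-=\sigma-n/2$. Theorem A and the listed values give the formulas for $n=2,3$.

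For every $n\ge2$ we have $D(h)=2(h-h_-)$ when $0\le h-h_-<1/4$. If $D$ were concave, this would imply $D(h_+)\le2(h_+-h_-)=n$. But $D(h_+)=n+1$. ∎
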